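# A short proof of the Badziahin–Bugeaud theorem on simultaneous approximation to the powers of a real number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_n(\xi)$ be the exponent of simultaneous rational approximation to $\xi,\xi^2,\dots,\xi^n$. Badziahin and Bugeaud bounded from both sides the Hausdorff dimension of the set where $\lambda_n(\xi)\ge\lambda$. Their proof relies on a theorem of Davenport and Schmidt on linear recurrences and on Bernik's theorem on small values of integer polynomials. We give a short proof which assumes neither. A determinant identity replaces the first, and the second is deduced from one elementary counting lemma.

## 1. Introduction

Two families of exponents describe the approximation properties of the powers of a real number. The first goes back to Mahler [17], the second to Bugeaud and Laurent [11]. We measure polynomials by $\|P\|=\max_{|z|\le1}|P(z)|$, which in bounded degree is comparable with the usual height.

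**Definition 1.1.** For $n\ge1$ and $\xi$ real, $w_n(\xi)$ is the supremum of the $w$ such that $0<|P(\xi)|\le\|P\|^{-w}$ for infinitely many integer polynomials $P$ of degree at most $n$.

**Definition 1.2.** For $n\ge1$ and $\xi$ real, $\lambda_n(\xi)$ is the supremum of the $\lambda$ such that
$$|q\xi^j-x_j|\le q^{-\lambda},\qquad 1\le j\le n, \tag{1.1}$$
has integer solutions with $q$ arbitrarily large.

The metric theory of $w_n$ is classical. We write $\dim$ for Hausdorff dimension.

**Theorem BSB.** *For every integer $k\ge1$ and every real $W\ge k+1$,*
$$\dim\{\xi\in\mathbf R: w_k(\xi)+1\ge W\}=\frac{k+1}{W}. \tag{1.2}$$

The lower bound is due to A. Baker and Schmidt [5]. The upper bound is the subject of a 35-page paper of Bernik [10], and it contains Sprindžuk's solution [22] of Mahler's problem.

Less is known about $\lambda_n$. The set $\{\lambda_2\ge\lambda\}$ has dimension $(2-\lambda)/(1+\lambda)$ for $1/2\le\lambda\le1$, by [8, 23]. Schleischitz [19] settled the range $\lambda>1$ for every $n$. Badziahin and Bugeaud [2] then obtained the bounds recalled in Section 2. Smaller values of $\lambda$ are treated in [1], and the case $n=3$ has been completed by Badziahin and Shulga [4].

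The purpose of this note is to simplify the proof of the main theorem of [2]. Its lower bound has since been revisited in [12, 21]. For its upper bound, the later papers [1, 3] keep the original argument, which depends on [13] and [10] or on their $p$-adic analogues.

The constants implied by $\ll$, $\gg$ and $\asymp$ may depend on the degrees, on the exponents and, unless stated otherwise, on $\xi$. By compactness, complex polynomials of bounded degree satisfy
$$\|FG\|\asymp\|F\|\,\|G\|. \tag{1.3}$$
Countable sets do not affect dimension, so $\xi$ is always assumed to be transcendental.

## 2. Main results

The three theorems of this section are due to Badziahin and Bugeaud, and are numbered as in [2]. The first two are consequences of the third.

**Theorem 2.1.** *For $n\ge2$ and $\lambda\ge(n+4)/(3n)$, the set $\{\xi\in\mathbf R:\lambda_n(\xi)=\lambda\}$ has dimension $2/(n(1+\lambda))$.*

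**Theorem 2.2.** *For $n\ge3$, the set $\{\xi\in\mathbf R:\lambda_n(\xi)\ge1/3\}$ has dimension at least $3/(2n-2)$.*

**Theorem 2.3.** *Let $1\le k\le n$ be integers and let $\lambda\ge1/n$. Then*
$$\dim\{\xi\in\mathbf R:\lambda_n(\xi)\ge\lambda\}\ \ge\ \frac{(k+1)(1-(k-1)\lambda)}{(n-k+1)(1+\lambda)}. \tag{2.1}$$
*If $\lambda>1/\lfloor\frac{n+1}2\rfloor$ and $m=1+\lfloor1/\lambda\rfloor$, then*
$$\dim\{\xi\in\mathbf R:\lambda_n(\xi)\ge\lambda\}\ \le\ \max_{1\le h\le m}\frac{(h+1)(1-(h-1)\lambda)}{(n-2h+2)(1+\lambda)}. \tag{2.2}$$

These are the thresholds for $\lambda$ with which the theorem is quoted in [1] and carried over to $p$-adic numbers in [3]. The 2019 preprint of [2] allows every $\lambda>0$ in (2.1), and every $\lambda>1/\lceil\frac{n+1}2\rceil$ in (2.2), with $m$ truncated at $\lfloor\frac{n+1}2\rfloor$. In that generality both assertions are false. For $k=n$ and $\lambda<1/n$, the right side of (2.1) exceeds $1$. For $n=2$ and $1/2<\lambda<1$, (2.2) would give $1/(1+\lambda)$, whereas the dimension is $(2-\lambda)/(1+\lambda)$. For even $n\ge4$ and $2/(n+2)<\lambda\le2/n$, the proof in the preprint does not apply, because its inequality (4.3) fails, and we do not claim (2.2) there either.

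Theorem 2.2 is (2.1) with $k=2$ and $\lambda=1/3$. To deduce Theorem 2.1, put $s=2/(n(1+\lambda))$. Unless $(n,\lambda)=(2,1)$, a case covered by [23], the bound (2.2) applies with $m\le3$. The term $h=1$ equals $s$. The terms $h=2,3$, when present, are at most $s$, because $\lambda\ge(n+4)/((h+1)n)$. Thus $\dim\{\lambda_n\ge\lambda\}\le s$. The same bound for larger values of $\lambda$ shows that $\{\lambda_n>\lambda\}$ has zero $s$-dimensional measure. By Jarník's theorem [14], the set $\{w_1+1\ge2/s\}$ has infinite $s$-dimensional measure, and by Theorem 3.1 below it lies in $\{\lambda_n\ge\lambda\}$. Theorem 2.1 follows.

As in [2], we compare $\lambda_n$ with the exponents $w_k$ and then apply (1.2). The proof has three steps.

- Section 3 proves the comparison needed for (2.1) from Minkowski's second theorem. The auxiliary exponent $w_k^{\rm lead}$ of [2] is not needed.
- Section 4 proves the comparison needed for (2.2). One identity and Gauss's lemma replace Theorem 3 of [13], and only one determinant has to be estimated.
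- Section 5 proves (1.2). Bernik's upper bound comes from Lemma 5.1, which appears to be new and is the main simplification. The Baker–Schmidt lower bound then follows by the mass transference principle.

A reader who takes (1.2) for granted, as [2] does, may stop after Section 4. With Section 5 included, the whole proof of (2.2) uses nothing deeper than the box principle, Gauss's lemma and resultants.

## 3. Lower bounds for $\lambda_n$

The following inequality is implicit in Schleischitz [20]. It was proved in [2] with $w_k^{\rm lead}$ in place of $w_k$, and Champagne and Roy [12] removed this restriction by a change of variable. The proof below is a shortened form of the approach by successive minima of [20, 21], with a determinant in place of Mahler's duality theorem.

**Theorem 3.1.** *Let $1\le k\le n$, and let $\lambda>0$ satisfy $(k-1)\lambda<1$. If*
$$w_k(\xi)+1\ \ge\ W:=\frac{(n-k+1)(1+\lambda)}{1-(k-1)\lambda},$$
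*then $\lambda_n(\xi)\ge\lambda$.*

*Proof.* For $0<\varepsilon\le1$, give the real polynomials of degree at most $n$ the norm $\max\{\|F\|,|F(\xi)|/\varepsilon\}$. Its unit ball has volume $\asymp\varepsilon$. Let $\mu_1\le\dots\le\mu_{n+1}$ be its successive minima, attained at linearly independent integer polynomials $F_1,\dots,F_{n+1}$. By Minkowski's second theorem,
$$\|F_i\|\le\mu_i,\qquad |F_i(\xi)|\le\varepsilon\mu_i,\qquad \mu_1\cdots\mu_{n+1}\ll1/\varepsilon. \tag{3.1}$$

Since $W$ increases with $\lambda$, it suffices to treat the case $w_k(\xi)+1>W$. Take an integer polynomial $P$ of degree at most $k$, with $H=\|P\|$ large and $|P(\xi)|\le H^{1-W}$. Put $\varepsilon=H^{-W}$. The polynomials $P,XP,\dots,X^{n-k}P$ show that $\mu_{n-k+1}\ll H$. Hence $Q=\mu_1\cdots\mu_n$ satisfies
$$Q^k\ll H^{n-k+1}(Q\mu_{n+1})^{k-1}\ll H^{n-k+1}\varepsilon^{1-k}=\varepsilon^{-k/(1+\lambda)}.$$

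The integers $x_j=\det(F_1,\dots,F_n,X^j)$, $0\le j\le n$, are not all zero. Determinants may be computed in the basis $1,X-\xi,\dots,(X-\xi)^n$, where the first coordinate of $F$ is $F(\xi)$. This gives $|x_0|\ll Q\ll\varepsilon^{-1/(1+\lambda)}$ and
$$|x_j-x_0\xi^j|=|\det(F_1,\dots,F_n,X^j-\xi^j)|\ll\varepsilon Q\ll\varepsilon^{\lambda/(1+\lambda)}.$$
As $\varepsilon\to0$, these bounds force $|x_0|\to\infty$, since $\xi$ is irrational. Thus $\lambda_n(\xi)\ge\lambda$. ∎

*Proof of (2.1).* We may assume $(k-1)\lambda<1$. As $\lambda\ge1/n$, the number $W$ of Theorem 3.1 is at least $n+1\ge k+1$. By that theorem and (1.2), the dimension is at least $(k+1)/W$. ∎

## 4. Upper bound

Following [2] and [13], we attach a linear recurrence to each solution of (1.1) and bound its height by a Hankel determinant. We choose the determinant so that it is a multiple of a power of the characteristic polynomial of the recurrence. In the invariant theory of binary forms, such determinants are known as Gundelfinger covariants; see [16].

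Let $L$ be a non-zero linear form on the complex polynomials of degree at most $n$, with $L(1),\dots,L(X^n)$ integers. A *relation* for $L$ is a non-zero integer polynomial $P$ of degree at most $(n+1)/2$ such that $L$ vanishes at every multiple of $P$ of degree at most $n$.

**Proposition 4.1.** *Suppose that $L$ has a relation. Let $P$ be a primitive relation of least degree $h$, and put $N=n-2h+2$. Then $h\ge1$, and there is a non-zero integer $c$ such that*
$$\det\Big(L\big((t-X)^NX^{i+j}\big)\Big)_{0\le i,j<h}=c\,P(t)^N. \tag{4.1}$$

*Proof.* We have $h\ge1$ because $L\ne0$. The form $L$ induces a linear form $\ell$ on the algebra $A=\mathbf Q[X]/(P)$. The kernel of the bilinear form $(F,G)\mapsto\ell(FG)$ is an ideal of $A$ on which $\ell$ vanishes. If this ideal were non-zero, it would be generated by a divisor of $P$ of smaller degree, and that divisor would be a relation. Hence $\Delta=\det(\ell(X^{i+j}))_{0\le i,j<h}$ is non-zero.

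Let $a$ be the leading coefficient of $P$. For rational $t$, multiplication by $t-X$ on $A$ has determinant $P(t)/a$. So the left side of (4.1) equals $\Delta\,(P(t)/a)^N$. It belongs to $\mathbf Z[t]$, and $P^N$ is primitive by Gauss's lemma. Therefore $c=\Delta/a^N$ is an integer. ∎

**Theorem 4.2.** *Let $m\ge1$ be an integer with $2m\le n+1$, and suppose that $(m-1)\lambda<1<m\lambda$. If $\lambda_n(\xi)>\lambda$, then, for some $h$ with $1\le h\le m$,*
$$w_h(\xi)+1\ \ge\ W_h:=\frac{(n-2h+2)(1+\lambda)}{1-(h-1)\lambda}.$$

*Proof.* Take a solution of (1.1) with $q$ large, and define $L$ by $L(1)=q$ and $L(X^j)=x_j$. Then
$$L(F)=qF(\xi)+O(q^{-\lambda}\|F\|). \tag{4.2}$$
Fix $\theta$ with $1/m<\theta<\lambda$. The box principle gives a non-zero integer polynomial $F$ of degree at most $m$ with $\|F\|\ll q^\theta$ and $|F(\xi)|\ll q^{-m\theta}$. By (4.2), the integers $L(X^jF)$, $0\le j\le n-\deg F$, are $O(q^{1-m\theta}+q^{\theta-\lambda})$, so they vanish. Thus $F$ is a relation, and Proposition 4.1 provides a polynomial $P$ of degree $h\le m$.

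Let $|t|\le1$. In the matrix of (4.1), subtract from each row $\xi$ times the preceding one, starting from the bottom. The first row is $O(q)$. Every other entry is now the value of $L$ at a bounded polynomial vanishing at $\xi$, so it is $O(q^{-\lambda})$. Consequently,
$$\|P\|^{n-2h+2}\ll q^{1-(h-1)\lambda}.$$
Since $L(P)=0$, it follows from (4.2) that
$$0<|P(\xi)|/\|P\|\ll q^{-1-\lambda}\ll\|P\|^{-W_h}.$$
As $q\to\infty$, infinitely many distinct $P$ must occur, and infinitely many of them have the same degree $h$. ∎

*Proof of (2.2).* The hypothesis gives $2m\le n+1$ and $(m-1)\lambda\le1<m\lambda$. So Theorem 4.2, with any $\lambda'\in(1/m,\lambda)$ in place of $\lambda$, applies to every $\xi$ with $\lambda_n(\xi)\ge\lambda$. The set $\{w_h+1\ge W_h\}$ has dimension at most $(h+1)/W_h$. This is (1.2) if $W_h\ge h+1$, and is trivial otherwise. Now let $\lambda'$ tend to $\lambda$. ∎

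## 5. A short proof of Theorem BSB

The reduction to irreducible polynomials, their classification by distances between roots, and the use of resultants are classical [22, 10]. R. C. Baker [6] obtained (1.2) for large $W$ by counting polynomials with a small derivative at a root; see also [15]. Our additional observation is that the number of integer polynomials which are small on a given disc is, up to constants, a log-convex function of the degree. A related concavity property, for dimensions of vector spaces, is used by Poëls and Roy [18].

We need two standard facts on a symmetric convex body $B\subset\mathbf R^\nu$. Write $\#B$ for its number of integer points.

(a) *For fixed $c\ge1$, we have $\#(cB)\ll\#B$.* Indeed, $cB$ is covered by $O_{c,\nu}(1)$ translates of $\frac12B$, and two points of one translate differ by a point of $B$.

(b) *If $B$ contains $\nu$ linearly independent integer points, then $\#B\ll\operatorname{vol}B$.* Indeed, let $T$ be the half-open parallelepiped they span. Its integer translates cover the space exactly $\operatorname{vol}T$ times, and its translates by points of $B$ lie in $(\nu+1)B$.

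**Lemma 5.1.** *Let $h\ge2$, $H\ge1$ and $Y>0$. Let $D\subset\mathbf C$ be a closed disc with centre $x\in[0,1]$ and radius $\rho\le3$. The number of primitive irreducible integer polynomials $P$ of degree $h$ which have at least two roots in $D$ and satisfy*
$$\|P\|\le H,\qquad \max_D|P|\le HY \tag{5.1}$$
*is $\ll1+H^{h+1}Y$, with a constant depending only on $h$.*

*Proof.* By (1.3), a polynomial of degree $h$ and norm at most $H$ with two roots in $D$ is $O(H\rho^2)$ on $D$. So we may assume that $Y\ll\rho^2$.

Let $B_j$ be the convex body of all real polynomials of degree at most $j$ satisfying (5.1), and put $M_j=\#B_j$. If $HY\ge1$, then choosing the constant coefficient last gives $M_h\ll H^h\cdot HY$, as required. We may therefore assume that $HY<1$. We may also assume that two of the polynomials to be counted are not proportional.

Let $R$ be a non-zero integer polynomial in $B_h$ of least degree $d$. Then $1\le d\le h$ and
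$$M_{d-1}=1. \tag{5.2}$$
One of the polynomials to be counted, say $P=a\prod(X-\alpha_i)$, is coprime to $R$. Two of its roots lie in $D$, and $|a|\prod\max\{1,|\alpha_i|\}\ll H$ by (1.3). Hence
$$1\le|\operatorname{Res}(P,R)|=|a|^d\prod_{i=1}^h|R(\alpha_i)|\ll H^{h+d}Y^2. \tag{5.3}$$

The $h+d$ polynomials $X^iP$ $(0\le i<d)$ and $X^iR$ $(0\le i<h)$ are linearly independent and lie in a bounded dilate of $B_{h+d-1}$. Every $F\in B_{h+d-1}$ satisfies $|F(x)|\le HY$ and, by Cauchy's inequality, $|F'(x)|\le HY/\rho\ll HY^{1/2}$. Its other Taylor coefficients at $x$ are $O(H)$. So (b) gives
$$M_{h+d-1}\ll H^{h+d}Y^{3/2}. \tag{5.4}$$

We now interpolate between (5.2) and (5.4). For $j\ge1$, the map $(F,G)\mapsto XF+G$ sends $B_j\times B_j$ into $5B_{j+1}$. If $(F_1,G_1)$ and $(F_2,G_2)$ have the same image, then $X(F_1-F_2)=G_2-G_1$, so that $F_1-F_2\in2B_{j-1}$. By (a),
$$M_j^2\ll M_{j-1}M_{j+1}.$$
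Thus, for a suitable constant $C$, the sequence $\log M_j+Cj^2$ is convex for $d-1\le j\le h+d-1$. Evaluating at $j=h$ and putting $e=3d-3-h$, we get
$$M_h^{2h}\ll\big(H^{2(h+d)}Y^3\big)^{h+1-d}=(H^{h+1}Y)^{2h}\cdot\frac{Y^{-e}}{H^{2d(d-1)}}.$$
The last fraction is bounded. This is clear if $e\le0$, since $Y<1$. If $e>0$, then $Y^{-e}\ll H^{e(h+d)/2}$ by (5.3), and
$$4d(d-1)-e(h+d)=(h-d)^2+3h-d>0.$$
Hence $M_h\ll H^{h+1}Y$. ∎

*Proof of the upper bound in (1.2).* The exponent $w_k$ is invariant under integer translations. So it suffices to show, for $W>k+1$, that the $\xi\in[0,1]$ with $w_k(\xi)+1>W$ form a set of dimension at most $(k+1)/W$. For such $\xi$, the inequality
$$|P(\xi)|\le\|P\|^{1-W} \tag{5.5}$$
has infinitely many primitive irreducible solutions $P$ of some degree $h\le k$. Otherwise, factorization and (1.3) would give $|P(\xi)|\gg\|P\|^{1-W}$ for all non-zero integer polynomials of degree at most $k$. Fix $h$, and let $E$ be the corresponding set of $\xi$. Put $\tau=W/(h+1)>1$. We show that $\dim E\le1/\tau$. In the rest of this proof, constants depend only on $h$ and $W$.

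*The cover.* Let $H$ be a large power of $2$. Consider the pairs $(P,\alpha)$ where $P$ is primitive and irreducible of degree $h$, with $H/2<\|P\|\le H$, and $\alpha$ is a root of $P$ nearest to some $\xi\in[0,1]$ satisfying (5.5). We have $|\xi-\alpha|\le1$, since otherwise $|P(\xi)|\asymp H$ by (1.3). Let $\alpha=\alpha_1,\dots,\alpha_h$ be the roots of $P$, and put
$$b_i=\min\{1,|\alpha-\alpha_i|\},\qquad g(t)=\prod_{i=1}^h\max\{t,b_i\}\quad(0\le t\le1).$$
The function $g$ increases from $0$ to $1$, the quotient $g(t)/t$ is non-decreasing, and
$$t^h\le g(t)\le t,\qquad g(t^\tau)\ge g(t)^\tau.$$
If $a$ is the leading coefficient of $P$, then $|a|\prod\max\{t,|\alpha-\alpha_i|\}\asymp Hg(t)$ by (1.3). Also $|\xi-\alpha_i|\ge\max\{|\xi-\alpha|,\frac12|\alpha-\alpha_i|\}$. Therefore
$$|P(\xi)|\gg Hg(|\xi-\alpha|),\qquad\text{and}\qquad |P(z)|\ll Hg(t)\ \text{ for }|z-\alpha|\le10t. \tag{5.6}$$

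Define $r=r(P,\alpha)$ by $g(r)=H^{-h-1}$, so that $H^{-h-1}\le r\le H^{-1}$. By (5.5) and (5.6), we have $g(|\xi-\alpha|)\ll H^{-W}\le g(r^\tau)$, whence
$$|\xi-\alpha|\ll r^\tau. \tag{5.7}$$
We claim that, for each $H$,
$$\sum_{(P,\alpha)}r(P,\alpha)\ll(\log H)^2. \tag{5.8}$$
Granting this, for $s>1/\tau$ we have
$$\sum_H\sum_{(P,\alpha)}r^{\tau s}\ll\sum_HH^{1-\tau s}(\log H)^2<\infty,$$
where $H$ runs through the large powers of $2$. Each point of $E$ lies in infinitely many of the discs (5.7), so $\dim E\le1/\tau$.

*Proof of (5.8).* Put $b=\min\{1,b_2,\dots,b_h\}$, $\rho=\max\{r,b\}$ and $Y=g(\rho)$. Since $g(t)/t$ is constant on $(0,b]$, we have $g(r)/r=g(\rho)/\rho$, that is,
$$r=\frac{\rho}{H^{h+1}Y}.$$
Both $\rho$ and $Y$ lie in $[H^{-h-1},1]$. Round them up to powers of $2$, say $\rho'$ and $Y'$. This divides the pairs into $O((\log H)^2)$ classes, and it suffices to show that each class has $\ll H^{h+1}Y'/\rho'$ members.

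If $\rho'=1$, then $Y'\gg1$ and the bound is trivial. If $\rho'<1$, then $P$ has a second root within $\rho$ of $\alpha$. Choose a multiple $x\in[0,1]$ of $\rho'$ with $|x-\xi|\le\rho'$. As $H$ is large, (5.7) gives $|\xi-\alpha|\le r\le\rho'$. So the disc with centre $x$ and radius $3\rho'$ contains two roots of $P$, and $|P|\ll HY'$ on this disc by (5.6). There are $\ll1/\rho'$ choices of $x$. For each of them, Lemma 5.1 leaves $\ll1+H^{h+1}Y'\ll H^{h+1}Y'$ pairs. This proves (5.8). ∎

The lower bound now follows in the usual way; compare [5, 7]. We use the following case of the mass transference principle of Beresnevich and Velani [9, Theorem 2].

**Theorem BV.** *Let $0<s<1$, let $(\alpha_j)$ be real numbers, and let $(r_j)$ be positive numbers tending to $0$. Suppose that almost every real $\xi$ satisfies $|\xi-\alpha_j|\le r_j^s$ for infinitely many $j$. Then the set of $\xi$ with $|\xi-\alpha_j|\le r_j$ for infinitely many $j$ has dimension at least $s$.*

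*Proof of the lower bound in (1.2).* By the upper bound, almost every $\xi$ satisfies $w_k(\xi)\le k$. Fix such a $\xi$, apply (3.1) with $n=k$ and $\varepsilon=H^{-k-1}$, and let $H\to\infty$. For every fixed $\eta>0$, we have $\varepsilon\mu_1\ge|F_1(\xi)|\gg\mu_1^{-k-\eta}$. So $\mu_1\ge H^{1-o(1)}$, and by (3.1) all the minima are $H^{1+o(1)}$.

The determinant of $F_1,\dots,F_{k+1}$ is a non-zero integer. Computing it in the basis $(X-\xi)^j$ gives $1\le H^{-1+o(1)}\max_i|F_i'(\xi)|$. Hence some $F=F_i$ satisfies
$$|F(\xi)|\le H^{-k+o(1)},\qquad |F'(\xi)|=H^{1+o(1)},\qquad \|F\|=H^{1+o(1)}.$$
By Taylor's formula, $F$ has a real root within $2|F(\xi)/F'(\xi)|\le\|F\|^{-k-1+o(1)}$ of $\xi$.

Theorem BV therefore applies, for every $s<(k+1)/W$, to the real roots $\alpha$ of the non-zero integer polynomials $F$ of degree at most $k$, with radii $\|F\|^{-W}$. Finally, $|\xi-\alpha|\le\|F\|^{-W}$ implies $|F(\xi)|\ll\|F\|^{1-W}$. So every transcendental point of the resulting set satisfies $w_k(\xi)+1\ge W$. ∎
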